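\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp regularity for the parabolic Signorini problem]{Sharp regularity in space and time for the parabolic Signorini problem with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal regularity for the variable coefficient parabolic Signorini problem with $L^p$ inhomogeneity, for every $p>n+2$. The $H^{3/2,3/4}$ estimate, known for $W^{1,1}_p$ coefficients, holds for coefficients that are H\"older in space and square Dini in time. The square Dini condition is sharp, even for coefficients depending on time alone. For H\"older coefficients we also find the optimal moduli of continuity in time and the optimal H\"older class of the regular free boundary.
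\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $n\geq2$, $Q_1:=B_1\times(-1,1)\subset\R^{n+1}$, $Q_1^+:=Q_1\cap\{x_n>0\}$ and $Q_1':=Q_1\cap\{x_n=0\}$. We consider the problem
\begin{equation}\label{eq:main}
\begin{split}
\p_tu-\di(A(x,t)\nabla u)=f&\quad\text{in }Q_1^+,\\
u\geq0,\quad\lambda_u\geq0,\quad u\lambda_u=0&\quad\text{on }Q_1',
\end{split}
\end{equation}
where $\lambda_u:=-A\nabla u\cdot e_n$ is the outer conormal derivative. Throughout,
\[
f\in L^p(Q_1^+),\quad p\in(n+2,\infty],\qquad\gamma:=1-\frac{n+2}p,\qquad\cN:=\|u\|_{L^2(Q_1^+)}+\|f\|_{L^p(Q_1^+)}.
\]
For some $\Lambda\geq1$ and a bounded nondecreasing function $\varrho$ with $\varrho(0+)=0$, the matrix $A=(a^{ij})$ is required to satisfy:
\begin{itemize}
\item[(i)] (Ellipticity) $A$ is symmetric and $\Lambda^{-1}I\leq A\leq\Lambda I$.
\item[(ii)] (Regularity in space) $|A(x,t)-A(y,t)|\leq\Lambda|x-y|^\gamma$.
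\item[(iii)] (Continuity in time) $|A(x,t)-A(x,s)|\leq\varrho(|t-s|^{1/2})$.
\item[(iv)] (Conormal direction) The vector $b:=(a^{in}/a^{nn})_{i<n}$ satisfies on $Q_1'$ the bound $|b(x,t)-b(y,s)|\leq\Lambda(|x-y|+|t-s|^{1/2})^\gamma$.
\end{itemize}
Condition (iv) is automatic under the usual off-diagonal condition $b=0$. Conditions (ii)--(iv) hold, with $\varrho(r)=Cr^\gamma$, if $A$ lies in the parabolic H\"older class $H^{\gamma,\gamma/2}$. By Morrey's inequality this includes the class $W^{1,1}_p$ of matrices with $\nabla A,\p_tA\in L^p$.

\subsection{Main results}
Arya and Shi \cite[Theorem 1]{AS} proved for $A\in W^{1,1}_p$ that $u\in H^{3/2,3/4}$ if $p>2(n+2)$. For $p\leq2(n+2)$ they obtained $H^{1+\gamma,(1+\gamma)/2}$ regularity up to a factor $|\ln r|^2$. They noted that the optimal regularity in time is open, even for the heat operator with $f\in L^\infty$, and that their assumption on $\p_tA$ can be weakened. We settle how far it can be weakened, in terms of $\varrho$, and find the optimal moduli of continuity of the solution. Set
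\[
\omega(r):=\begin{cases}r^\gamma&\text{if }n+2<p<2(n+2),\\ r^{1/2}(2+|\ln r|)^{1-1/p}&\text{if }p=2(n+2),\\ r^{1/2}&\text{if }2(n+2)<p\leq\infty.\end{cases}
\]

\begin{thm}\label{thm:opt}
Let $u$ solve \eqref{eq:main}, with $A$ satisfying (i)--(iv). If $p\geq2(n+2)$, assume also that
\begin{equation}\label{eq:dini}
\int_0^1\frac{\varrho(r)^2}r\,dr<\infty.
\end{equation}
Then there is $C=C(n,p,\Lambda,\varrho)$ such that for $(x,t),(y,s)\in\overline{Q_{1/2}^+}$ and $r=\max\{|x-y|,|t-s|^{1/2}\}$,
\[
|\nabla u(x,t)-\nabla u(y,s)|\leq C\cN\omega(r),\qquad|u(x,t)-u(x,s)|\leq C\cN r\omega(r).
\]
In particular $u\in H^{3/2,3/4}$ if $p>2(n+2)$, and $u\in H^{1+\gamma,(1+\gamma)/2}$ if $p<2(n+2)$.
\end{thm}

Interior Schauder estimates for linear equations need no regularity in time at all \cite{Li92}, so one might hope to drop \eqref{eq:dini}. This is not possible.

\begin{thm}\label{thm:counter}
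Let $\varrho>0$ satisfy $\varrho(r/2)/\varrho(r)\to1$ as $r\to0$, and suppose that \eqref{eq:dini} fails. Then there are a diagonal matrix $A=A(t)$ satisfying (i)--(iv) and a solution of \eqref{eq:main} with $f=0$ such that
\[
u(0,0)=|\nabla u(0,0)|=0,\qquad\lim_{r\to0}r^{-3/2}\sup_{B_r^+}|u(\cdot,0)|=\infty.
\]
\end{thm}

Thus, for $\varrho(r)=|\ln r|^{-a}$ near $0$, the $C^{1,1/2}$ estimate in space holds exactly when $a>1/2$. For H\"older coefficients, the regularity in time exceeds what parabolic scaling predicts.

\begin{thm}\label{thm:time}
Let $u$ solve \eqref{eq:main}, where $A$ satisfies (i) and $\|A\|_{H^{\gamma,\gamma/2}}\leq\Lambda$. There is $C=C(n,p,\Lambda)$ such that for $(x,t),(x,s)\in\overline{Q_{1/2}^+}$ and $r=|t-s|^{1/2}$,
\begin{align*}
|\nabla u(x,t)-\nabla u(x,s)|&\leq C\cN\tilde\omega(r),\qquad\text{where }\tilde\omega(r):=(r^\gamma\omega(r))^{1/2},\\
|u(x,t)-u(x,s)|&\leq C\cN\begin{cases}r^{1+\gamma}&\text{if }p<\infty,\\ r^2(1+|\ln r|)&\text{if }p=\infty\text{ and }|\p_tA|\leq\Lambda.\end{cases}
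\end{align*}
\end{thm}

For $p>2(n+2)$ the gradient is therefore H\"older in $t$ with exponent $(1+2\gamma)/8$. For bounded $f$ this exponent is $3/8$.

Let $\Gamma:=\{u=\lambda_u=0\}\cap Q_1'$. This set contains the free boundary $\p_{Q_1'}\{u>0\}$. The regular set $\mathcal R_u$ consists of the points of $\Gamma$ at which $u$ vanishes to order exactly $3/2$.

\begin{thm}\label{thm:fb}
Let $A$ be as in Theorem \ref{thm:time} and $p>2(n+2)$. Then $\mathcal R_u$ is relatively open in $\Gamma$. Near each of its points, after a rotation in $x'$, it coincides with the free boundary and is a graph
\[
x_{n-1}=g(x'',t),\qquad g\in H^{\gamma+\frac12,\frac\gamma2+\frac14}.
\]
\end{thm}

In \cite[Theorem 2]{AS} the conclusion is $g\in H^{1,1/2}$, with $\nabla_{x''}g$ H\"older for an unspecified exponent.

\begin{rmk}
The spatial modulus $\omega$, all the moduli in Theorem \ref{thm:time} and the exponent in Theorem \ref{thm:fb} are optimal already for $A=I$; see Proposition \ref{prop:sharp}. The results also apply in the backward cylinders of \cite{AS}. To see this, cut $u$ off in space and continue it in time, with $A$ frozen at $t=0$ and zero right-hand side.
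\end{rmk}

The proofs begin by comparing $u$, at every scale, with the $3/2$-homogeneous solutions. A blow-up argument bounds the distance linearly by the perturbation. The oscillation of $A$ in time then acts on the amplitude of the approximating solution only at second order, because $\Ree z^{-1/2}$ and $\Ree z^{3/2}$ are orthogonal on half circles. This explains \eqref{eq:dini}. For rapid oscillations the second order term is positive, which gives Theorem \ref{thm:counter}.

\subsection{Background and known results}
Problem \eqref{eq:main} describes diffusion through a semipermeable wall \cite{DL}. H\"older continuity of the gradient is due to Arkhipova and Uraltseva \cite{AU88,AU}. For the heat operator and bounded $f$, Danielli, Garofalo, Petrosyan and To \cite{DGPT} proved the $H^{3/2,3/4}$ estimate. For smoother data, the time derivative and the regular free boundary are studied in \cite{PZ,ACM,TL}. Jeon and Petrosyan \cite{JP1} obtained a gradient H\"older estimate with a small exponent for almost minimizers, allowing H\"older coefficients, and treated the regular set of almost minimizers in \cite{JP2}. The closest work is \cite{AS}, which combines a Carleman estimate in the spirit of \cite{KRS} with the epiperimetric approach of \cite{Shi}. Its sequel \cite{AS2} concerns the singular set, again for $W^{1,1}_p$ coefficients.

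In the elliptic case, R\"uland and Shi \cite{RS} proved $C^{1,\min\{\alpha,1/2\}}$ regularity for $C^{0,\alpha}$ data with $\alpha\neq1/2$, and found a logarithmic loss at $\alpha=1/2$. Quasilinear problems are treated in \cite{Sp}. The idea of projecting on homogeneous solutions and linearizing comes from Andersson \cite{An} and \cite{RS}. We also use Simon's blow-up method \cite{Si}, the Gaussian height function of \cite{Po,DGPT}, and an argument of Wang \cite{Wa}. Square Dini conditions arise from a second order effect in linear elliptic theory as well \cite{MM}.

\subsection{Plan of the paper}
Section \ref{sec:pre} fixes the notation and states auxiliary results, which are proved in the appendix. Section \ref{sec:approx} contains the approximation by homogeneous solutions. Theorems \ref{thm:opt}, \ref{thm:time} and \ref{thm:fb} are proved in Sections \ref{sec:opt}, \ref{sec:time} and \ref{sec:fb}. Section \ref{sec:sharp} contains Theorem \ref{thm:counter} and the other examples.

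\section{Preliminaries}\label{sec:pre}
\subsection{Notations}
We write $X=(x,t)$, $x=(x',x_n)=(x'',x_{n-1},x_n)$ and $z=x_{n-1}+\ii x_n$. Further, $|X|:=\max\{|x|,|t|^{1/2}\}$, $rX:=(rx,r^2t)$ and $Q_r(X_0):=\{|X-X_0|<r\}$. A superscript $+$ or $'$ on a set means intersection with $\{x_n>0\}$ or $\{x_n=0\}$. We put
\[
\|w\|_r:=\Big(\fint_{Q_r^+}w^2\Big)^{1/2},\qquad w^{(\ell)}(x,t):=w(x,t+\ell)-w(x,t).
\]
The H\"older seminorm for the distance $|X-Y|$ is $[\,\cdot\,]_\alpha$. For $\alpha\in(0,1)$, the space $H^{1+\alpha,(1+\alpha)/2}$ consists of the functions with $\nabla w\in H^{\alpha,\alpha/2}$ that are $\frac{1+\alpha}2$-H\"older in $t$.

At any point of $Q_1'$ we can \emph{normalize} by a translation and a linear map that preserves the half space, so that the point is the origin and $A(0)=I$. Conditions (i)--(iv) persist, with other constants. Let $\bar A(t)$ be $A(0,t)$ with the entries $a^{in},a^{ni}$, $i<n$, replaced by zero. After normalization, (ii) and (iv) give
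\begin{equation}\label{eq:Abar}
|A(X)-\bar A(t)|\leq C|X|^\gamma.
\end{equation}
The stationary $3/2$-homogeneous solutions for $A=I$ form the cone
\[
\cP:=\{\Ree(\xi\cdot x'+\ii|\xi|x_n)^{3/2}:\xi\in\R^{n-1}\}.
\]
Its tangent space at $h:=\Ree z^{3/2}$ is $\mathcal T:=\operatorname{span}\{h,\ x_j\Ree z^{1/2}:j\leq n-2\}$.

\subsection{Classes of solutions}
Solutions are understood in the sense of variational inequalities \cite{DL}. We call a solution \emph{regular} if $\nabla u$ is locally H\"older continuous up to $Q_1'$. The boundary conditions then hold pointwise, and $\nabla u=0$ on $\Gamma$. Moreover, $Q_1'\setminus\Gamma$ is the disjoint union of the open sets $\{u>0\}$ and $\{\lambda_u>0\}$.

We use the following result of \cite{AU88,AU}. If $A$ is Lipschitz in $(x,t)$ and $f$ is bounded, then solutions are regular and $\|\p_tu\|_{L^2(Q_{7/8}^+)}\leq C\cN$.

It suffices to prove Theorem \ref{thm:opt} for regular solutions. Indeed, for a cut-off $\eta$, the function $\eta u$ solves a variational inequality with zero initial and lateral data. Mollify its right-hand side, and mollify $A$ at a parabolic scale, which preserves (i)--(iv) up to constants. The resulting solutions are regular where $\eta=1$ and converge to $\eta u$ in $L^2$, by the energy estimate.

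From now on all solutions are regular. We fix $\alpha\in(0,\min\{\gamma,\frac12\})$ with $\nabla u\in H^{\alpha,\alpha/2}_{loc}$. Constants may depend on $\alpha$, but not on the corresponding norm of $u$. This is harmless: Theorem \ref{thm:opt} with such a constant shows that $\alpha=\frac12\min\{\gamma,\frac12\}$ is admissible, and we then apply it again. We also fix $q\in(n+2,p)$ with $1-\frac{n+2}q>\alpha$.

\subsection{Auxiliary estimates}
We shall meet equations of the form
\begin{equation}\label{eq:w}
\p_tw-\di(A\nabla w)=f+\di F,\qquad\text{with flux }\sigma:=-(A\nabla w+F)\cdot e_n\text{ on }\{x_n=0\}.
\end{equation}

\begin{lem}\label{lem:sup}
If $w$ solves \eqref{eq:w} in $Q_{2r}^+$ and $\sigma w\leq0$ on $Q_{2r}'$, then
\begin{align*}
\cE_r(w)&:=\sup_{Q_r^+}|w|+r\|\nabla w\|_r+\Big(r^{-n}\int_{Q_r'}|\sigma w|\Big)^{1/2}\\
&\leq C\Big(\|w\|_{2r}+r^2\Big(\fint_{Q_{2r}^+}|f|^q\Big)^{1/q}+r\sup_{Q_{2r}^+}|F|\Big).
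\end{align*}
If $\sigma w\leq0$ holds only where $|w|>M$, the bound for $\sup|w|$ holds with $M$ added on the right.
\end{lem}

The lemma applies to $w=u-m$ whenever $m$ is a stationary solution for a constant matrix $A_0$. In that case $F=(A-A_0)\nabla m$ and $\sigma w=-\lambda_um-\lambda_mu\leq0$.

\begin{lem}\label{lem:linear}
Let $\beta\in(0,1)$ with $\beta\leq\gamma$, and let $X_0\in\{x_n\geq0\}$. Let $w$ solve \eqref{eq:w} in $Q_1^+(X_0)$, with $w=0$ on $Q_1'(X_0)$ or $\sigma=0$ on $Q_1'(X_0)$. If $F=0$, or if $A\in H^{\gamma,\gamma/2}$, then
\[
\|w\|_{H^{1+\beta,(1+\beta)/2}(Q_{1/2}^+(X_0))}\leq C\big(\|w\|_{L^\infty}+\|f\|_{L^p}+\|F\|_{H^{\beta,\beta/2}}\big).
\]
\end{lem}

By the \emph{mixed problem} we mean \eqref{eq:w} in $\R^n_+\times\R$ with $A=I$ and $f=0$, where on $\{x_n=0\}$ we require $w=0$ for $x_{n-1}<0$ and $\sigma=0$ for $x_{n-1}>0$. Its solutions are taken locally bounded, with $\nabla w\in L^2_{loc}$.

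\begin{lem}[Liouville theorems]\label{lem:liouville}\hfill
\begin{itemize}
\item[(a)] Let $U$ solve \eqref{eq:main} in $\R^n_+\times\R$ with $A=I$ and $f=0$, and let $\|U\|_R\leq CR^\mu$ for $R\geq1$. If $\mu<3/2$, then $U$ is an affine function of $x$. If $\mu<2$ and $0\in\Gamma$, then $U\in\cP$.
\item[(b)] Let $W$ solve the mixed problem with $F=0$, and let $\|W\|_R\leq C(R+R^2)$ for all $R>0$. Then $W\in\mathcal T$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:basic}
Under (i)--(iv), $\|u\|_{H^{1+\alpha,(1+\alpha)/2}(Q_{7/8}^+)}\leq C\cN$.
\end{lem}

\section{Approximation by homogeneous solutions}\label{sec:approx}
We first identify the linearization of \eqref{eq:main} at $h$.

\begin{lem}\label{lem:linearize}
Let $U_k$ be solutions in $Q_{R_k}^+$, $R_k\to\infty$, with data $A_k,f_k$. Suppose that (i)--(iv) hold uniformly, $A_k\to I$ locally uniformly and $f_k\to0$ in $L^q_{loc}$. Let $c_k\to\infty$ be such that $W_k:=U_k-c_kh$ is bounded in $L^2_{loc}$. Suppose that $F_k:=c_k(A_k-I)\nabla h$ is locally uniformly bounded and tends to $F$ almost everywhere.

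Then a subsequence of $W_k$ converges in $L^2_{loc}$ to a solution $W$ of the mixed problem, and $c_k\lambda_hU_k\to0$ in $L^1_{loc}(\{x_n=0\})$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:sup}, $W_k$ is bounded in $L^\infty_{loc}$ and $\nabla W_k$ is bounded in $L^2_{loc}$. With interior H\"older estimates, a subsequence converges in $L^2_{loc}$, and the gradients converge weakly.

By Lemma \ref{lem:basic}, with $q$ in place of $p$, we have $U_k/c_k\to h$ locally uniformly together with the gradients. Consider a compact subset of the boundary and large $k$. If the set lies in $\{x_{n-1}>0\}$, then $U_k>0$ on it, so the flux $\sigma_k$ of $W_k$ vanishes. If it lies in $\{x_{n-1}<0\}$, then $\lambda_{U_k}>0$ on it, so $W_k=0$. The edge $\{z=0\}$ has zero capacity, so $W$ solves the mixed problem.

For a cut-off $\eta$, testing with $\eta^2W_k$ gives
\begin{multline*}
\int\eta^2A_k\nabla W_k\cdot\nabla W_k+\int_{\{x_n=0\}}\eta^2|\sigma_kW_k|\\
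=\int\big(\eta\p_t\eta\,W_k^2-2\eta W_kA_k\nabla W_k\cdot\nabla\eta-F_k\cdot\nabla(\eta^2W_k)+f_k\eta^2W_k\big).
\end{multline*}
The right-hand side tends to the same expression for $W$, which equals $\int\eta^2|\nabla W|^2$. By lower semicontinuity, the boundary integral tends to zero. Finally, $0\leq c_k\lambda_hU_k\leq|\sigma_kW_k|$.
\end{proof}

For the rest of this section let $0\in\Gamma$ and $A(0)=I$, and suppose that $u\in H^{1+\alpha,(1+\alpha)/2}(Q_1^+)$. For $j\geq0$ and $r=2^{-j}$ define
\begin{gather*}
N_j:=r^{-3/2}\|u\|_r,\qquad E_j:=r^{-3/2}\min_{m\in\cP}\|u-m\|_r,\\
\epsilon_j:=\sup_{Q_r^+}|A-I|,\qquad D_j:=r^{1/2}\Big(\fint_{Q_r^+}|f|^q\Big)^{1/q},
\end{gather*}
and let $m_j$ attain the minimum. By homogeneity,
\begin{equation}\label{eq:step}
\|m_j\|_1\leq2N_j,\qquad\|m_{j+1}-m_j\|_1+|N_{j+1}-N_j|\leq C(E_j+E_{j+1}).
\end{equation}

\begin{prop}\label{prop:approx}
Let $\tau\in[\frac12-\alpha,\frac12)$ and
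\[
\varphi_j:=2^{-\tau j}E_0+\sum_{i\geq0}2^{-\tau|i-j|}(\epsilon_iN_i+D_i).
\]
There is $C=C(n,p,q,\alpha,\tau,\Lambda,\varrho)$ such that $E_j\leq C\varphi_j$ and
\begin{equation}\label{eq:approx}
\cE_{2^{-i}}(u-m_j)\leq C2^{-3i/2}\,2^{\tau|i-j|}\varphi_j\qquad\text{for all }i\geq1,\ j\geq0.
\end{equation}
\end{prop}
\begin{proof}
We may assume that $\varphi_j<\infty$. For $\vartheta>0$ let $\psi_j:=\varphi_j+\vartheta2^{\tau j}$, so that $\psi_i\leq2^{\tau|i-j|}\psi_j$. Since $|u|=O(|X|^{1+\alpha})$, the number $K:=\sup_jE_j/\psi_j$ is finite. Summing \eqref{eq:step} gives
\begin{equation}\label{eq:tele}
\|m_i-m_j\|_1+2^{3i/2}\|u-m_j\|_{2^{-i}}\leq CK2^{\tau|i-j|}\psi_j.
\end{equation}
It suffices to bound $K$ independently of $u$ and $\vartheta$. Indeed, \eqref{eq:approx} then follows from \eqref{eq:tele} and Lemma \ref{lem:sup}, using $\|m_j\|_1\leq2N_{i-1}+\|m_j-m_{i-1}\|_1$ to estimate $F$.

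Suppose that $K=K_k\to\infty$ along a sequence of solutions and parameters $\vartheta$. Choose $j=j_k$ with $E_j\geq K_k\psi_j/2$. Since $E_j\leq C(j)E_0\leq C(j)\psi_j$, we have $j_k\to\infty$. With $r_k=2^{-j_k}$ put
\[
U_k(X):=\frac{u(r_kX)}{r_k^{3/2}E_{j_k}},\qquad M_k:=\frac{m_{j_k}}{E_{j_k}},\qquad W_k:=U_k-M_k.
\]
Then $M_k$ is a point of $\cP$ nearest to $U_k$ for the norm $\|\cdot\|_1$. By \eqref{eq:tele},
\begin{equation}\label{eq:Wk}
\|W_k\|_1=1,\qquad\|W_k\|_R\leq C\max\{R^{3/2-\tau},R^{3/2+\tau}\}\quad\text{for }R\leq1/r_k.
\end{equation}
The rescaled coefficients $A_k$ tend to $I$. Let $R=2^l\geq1$ be fixed. Since $N_j\leq C(R)N_{j-l}$, the rescaled right-hand side $f_k$ satisfies
\[
\|f_k\|_{L^q(Q_R^+)}+\sup_{Q_R^+}|(A_k-I)\nabla M_k|\leq C(R)\,\frac{\psi_{j_k-l}}{E_{j_k}}\leq\frac{C(R)}{K_k}\to0.
\]
After passing to a subsequence, there are two cases.

\emph{Case 1: $M_k$ is bounded.} By Lemma \ref{lem:basic}, $U_k$ converges, together with its gradient, to an entire solution $U$ with $0\in\Gamma$ and growth of order $3/2+\tau<2$. Lemma \ref{lem:liouville}(a) gives $U\in\cP$. This is impossible, since $U_k$ has distance $1$ from $\cP$.

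\emph{Case 2: $\|M_k\|_1\to\infty$.} After rotations, $M_k=c_kh$ with $c_k\to\infty$. By Lemma \ref{lem:linearize}, \eqref{eq:Wk} and Lemma \ref{lem:liouville}(b), $W_k$ converges to some $W\in\mathcal T$ with $\|W\|_1=1$. But minimality of $M_k$ makes $W_k$ orthogonal to $\mathcal T$ in $L^2(Q_1^+)$, a contradiction.
\end{proof}

\section{Optimal regularity}\label{sec:opt}
Summing the bounds of Proposition \ref{prop:approx} in \eqref{eq:step} would require a Dini condition. An energy identity allows us to sum squares instead.

\begin{prop}\label{prop:growth}
Under the assumptions of Theorem \ref{thm:opt},
\[
\sup_{Q_r^+(P)}|u|\leq C\cN r\omega(r)\qquad\text{for all }P\in\Gamma\cap Q_{3/4},\ r\leq1/4.
\]
\end{prop}
\begin{proof}
Let $\delta>0$ be small, to be fixed at the end. We normalize at $P$, rescale by a factor depending on $\delta$, and divide by $C\cN$. By Lemma \ref{lem:basic} and \eqref{eq:Abar} we may then assume
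\[
|u|+|\nabla u|\leq1,\qquad\|f\|_{L^p}\leq1,\qquad\epsilon_0\leq\delta,\qquad|A-\bar A|\leq\delta|X|^\gamma.
\]
If $\gamma\geq1/2$ we may also assume $\sum_j\epsilon_j^2\leq\delta^2$, by \eqref{eq:dini}. The constants below do not depend on $\delta$. Let $\Omega_j:=2^{j/2}\omega(2^{-j})$. By Lemma \ref{lem:sup} it suffices to show $N_j\leq C\Omega_j$.

\emph{Step 1: The size of the errors.} Let $\kappa:=\frac12-\alpha$, fix $\tau\in(\kappa,\frac12)$, and put
\[
\hat D_j:=2^{-\tau j}+\sum_i2^{-\tau|i-j|}D_i,\qquad\hat\epsilon_j:=\sum_i2^{-(\tau-\kappa)|i-j|}\epsilon_i.
\]
We claim that
\begin{equation}\label{eq:sumD}
\sum_{i\leq j}\hat D_i\leq C\Omega_j.
\end{equation}
For $\gamma\neq1/2$ this follows from $D_i\leq C2^{i(1/2-\gamma)}$. For $\gamma=1/2$ let $a_l$ be the $L^p$ norm of $f$ on $Q_{2^{-l}}^+\setminus Q_{2^{-l-1}}$. H\"older's inequality gives
\[
D_i^q\leq C\sum_{l\geq i}2^{-(l-i)(p-q)/2}a_l^q.
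\]
By Young's inequality, $(D_i)$ and $(\hat D_i)$ are bounded in $\ell^p$, and \eqref{eq:sumD} follows.

For $\vartheta>0$ set
\[
\tilde\Omega_j:=\Omega_j+\vartheta2^{\kappa j},\qquad\Theta:=\max\Big\{1,\sup_jN_j/\tilde\Omega_j\Big\}<\infty,\qquad S_j:=\Theta\tilde\Omega_j.
\]
The sequence $S_j$ is nondecreasing, and $S_i\leq C2^{\kappa|i-j|}S_j$. Hence the quantity in Proposition \ref{prop:approx} satisfies
\begin{equation}\label{eq:phi}
\varphi_j\leq C(\hat\epsilon_jS_j+\hat D_j)\leq C(\delta\Theta+1)\tilde\Omega_j.
\end{equation}

\emph{Step 2: The energy identity.} Let $G:=(4\pi|t|)^{-n/2}e^{|x|^2/4t}$ for $t<0$. Let $\chi(x)$ be a radial cut-off supported in $B_{1/2}$ and equal to $1$ in $B_{1/4}$. With integrals over $\R^n_+$, define
\begin{gather*}
H(t):=|t|^{-3/2}\int\chi^2u^2G,\qquad\mathcal B(v,w):=\int\chi^2\Big(\nabla v\cdot\nabla w-\frac3{4|t|}vw\Big)G,\\
\mathcal D(v):=\int\chi^2(A-I)\nabla v\cdot\nabla(vG).
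\end{gather*}
Terms containing $\nabla\chi$ are $O(e^{-c/|t|})$ and will be denoted by $\mathsf e$. Test the equation with $\chi^2uG$. Since $u\lambda_u=0$ and $\p_tG=-\Delta G$,
\begin{equation}\label{eq:H}
\tfrac12|t|^{3/2}H'=-\mathcal B(u,u)-\mathcal D(u)+\int\chi^2fuG+\mathsf e.
\end{equation}
Fix $j\geq2$ and $r=2^{-j}$. Let $t\in(-r^2,-r^2/4)$, $m:=m_j$ and $w:=u-m$. Since $\di(G\nabla m)=-\frac3{4|t|}mG$, we have $\mathcal B(m,v)=\int_{\{x_n=0\}}\chi^2\lambda_mvG+\mathsf e$ for $v=u,m$. As $\lambda_mu\geq0$ and $\lambda_mm=0$,
\begin{equation}\label{eq:B}
-\mathcal B(u,u)\leq-\mathcal B(w,w)+\mathsf e\leq\frac3{4|t|}\int\chi^2w^2G+\mathsf e.
\end{equation}
Next, rotate so that $m=ch$. This preserves the block form of $\bar A$. Integrating by parts, with no boundary term because $h\p_nh=0$ there, we find
\[
\int\chi^2(\bar A-I)\nabla h\cdot\nabla(hG)=-\frac34(\bar a^{n-1,n-1}-\bar a^{nn})\int\chi^2\Ree z^{-1/2}\Ree z^{3/2}\,G+\mathsf e.
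\]
The last integral vanishes, because $\chi^2G$ is radial in $z$ and
\begin{equation}\label{eq:orth}
\int_0^\pi\cos\frac\phi2\cos\frac{3\phi}2\,d\phi=0.
\end{equation}
Only $A-\bar A$ remains in $\mathcal D(m)$, so
\begin{equation}\label{eq:Dm}
|\mathcal D(m)|\leq C\delta r^{1+\gamma}S_j^2+\mathsf e.
\end{equation}

\emph{Step 3: Conclusion.} For $1\leq R\leq1/(2r)$ we have
\[
\cE_{Rr}(w)\leq CR^2r^{3/2}\varphi_j,\qquad\sup_{Q_{Rr}^+}|A-I|\leq CR\hat\epsilon_j,\qquad\Big(\fint_{Q_{Rr}^+}|f|^q\Big)^{1/q}\leq Cr^{-1/2}\hat D_j.
\]
On dyadic annuli $|x|\sim Rr$, the Gaussian absorbs all powers of $R$. Integrate \eqref{eq:H} in $t$, using \eqref{eq:B} and \eqref{eq:Dm}, and expand $\mathcal D(m+w)-\mathcal D(m)$. With \eqref{eq:phi} this gives
\begin{align*}
H(-r^2/4)-H(-r^2)&\leq C\big(\varphi_j^2+(\hat\epsilon_j\varphi_j+\hat D_j)(S_j+\varphi_j)+\delta r^\gamma S_j^2+r\big)\\
&\leq C(\hat\epsilon_j^2+\delta2^{-\gamma j})S_j^2+C\hat D_jS_j.
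\end{align*}
Now $\sum_{i\leq j}\hat\epsilon_i^2S_i^2\leq C\delta^2S_j^2$. For $\gamma\geq1/2$ this holds because $\sum\hat\epsilon_i^2\leq C\delta^2$, and for $\gamma<1/2$ because $S_i$ grows geometrically. Together with \eqref{eq:sumD}, this yields $H(-4^{-j})\leq C(\delta\Theta^2+\Theta)\tilde\Omega_j^2$.

The pointwise bound on $w$ gives $\|m_j\|_1^2\leq C(H(-4^{-j})+\varphi_j^2)$. Hence
\[
N_j^2\leq C(\delta\Theta^2+\Theta)\tilde\Omega_j^2\quad\text{for all }j,\qquad\text{so}\qquad\Theta^2\leq C(\delta\Theta^2+\Theta).
\]
Choosing $\delta$ small bounds $\Theta$. Finally, let $\vartheta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Assume $\cN=1$ and let $\beta:=\min\{\gamma,7/8\}$, so that $r^{-\beta}\omega(r)$ is nonincreasing. For $X\in\overline{Q_{1/2}^+}$ let $d=d(X):=\min\{\dist(X,\Gamma),1/8\}$, and suppose $d>0$. The set $Q_d'(X)$ is connected or empty, so $u$ or $\lambda_u$ vanishes identically on it. By Proposition \ref{prop:growth}, $|u|\leq Cd\omega(d)$ in $Q_d^+(X)$.

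Lemma \ref{lem:linear}, rescaled, gives $|\nabla u(X)|\leq C\omega(d)$. For $r=|X-Y|<d/2$ it also gives
\[
|\nabla u(X)-\nabla u(Y)|\leq C\omega(d)(r/d)^\beta\leq C\omega(r).
\]
If moreover $x=y$, it gives $|u(X)-u(Y)|\leq Cd\omega(d)(r/d)^{1+\beta}\leq Cr\omega(r)$.

If instead $r\geq d/2$, including the case $d=0$, then $d(X),d(Y)\leq3r$. In that case $|u|\leq Cr\omega(r)$ and $|\nabla u|\leq C\omega(r)$ at both points.
\end{proof}

\section{Regularity in time}\label{sec:time}
In this section and the next, $A\in H^{\gamma,\gamma/2}$ and $\cN=1$. We set $\beta:=\gamma$ if $p<\infty$ and $\beta:=7/8$ if $p=\infty$. In both cases $r^\beta\leq\tilde\omega(r)$ for $r\leq1$.

Let $A_0$ be a constant elliptic matrix and $\xi\in\R^{n-1}$. Let $\zeta=(\xi,\zeta_n)\in\mathbb C^n$ be the solution of the bilinear equation $A_0\zeta\cdot\zeta=0$ with $\operatorname{Im}\zeta_n\geq0$. We call
\[
m(x)=\Ree(\zeta\cdot(x-x_0))^{3/2}
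\]
a \emph{profile} for $A_0$, with center $x_0\in\{x_n=0\}$ and amplitude $c=|\xi|^{3/2}$. Normalization turns the profiles into the elements of $\cP$. Note that $\operatorname{Im}\zeta_n\sim|\xi|$, and that $|\zeta-\tilde\zeta|\leq C(|\xi-\tilde\xi|+|\xi||A_0-\tilde A_0|)$ for two sets of parameters.

\subsection{Expansion at the points of $\Gamma$}
\begin{prop}\label{prop:exp}
For $P=(x_P,t_P)\in\Gamma\cap Q_{3/4}$ and $r\leq r_0(n,p,\Lambda)$ there is a profile $m_{P,r}$ for $A(P)$, centered at $x_P$, with the following property. Its amplitude $c$ and $\varepsilon:=r^{-3/2}\sup_{Q_r^+(P)}|u-m_{P,r}|$ satisfy
\begin{equation}\label{eq:exp}
c\leq Cr^{-1/2}\omega(r),\qquad\varepsilon\leq Cr^{\beta-1/2},\qquad c\varepsilon\leq C\tilde\omega(r)^2/r.
\end{equation}
If $\gamma>1/2$, then $m_{P,r}=m_P$ can be taken independent of $r$.
\end{prop}
\begin{proof}
Normalize at $P$ and rescale. By Proposition \ref{prop:growth}, $N_j\leq C\Omega_j$, so $\epsilon_jN_j+D_j\leq C2^{-j(\beta-1/2)}$. Choosing $\tau>|\beta-\frac12|$ in Proposition \ref{prop:approx} gives $\varphi_j\leq C2^{-j(\beta-1/2)}$. This proves the first two bounds. If $\gamma>1/2$, then by \eqref{eq:step} the $m_j$ converge at the same rate to a limit $m$, which we use at all scales. For $p<\infty$ the third bound is the product of the first two.

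Let $p=\infty$ and $m=ch$ with $0<c\leq C$. Put $e(r):=r^{-3/2}\|u-m\|_r\leq Cr^{3/8}$. By Lemma \ref{lem:sup} it suffices to bound
\[
K:=\sup_{r\leq1}\frac{c\,e(r)}{r^{1/2}+\vartheta r^{3/8}}<\infty
\]
independently of $u$ and $\vartheta>0$. Suppose $K=K_k\to\infty$, and let the quotient exceed $K_k/2$ at $r_k$. Then $c\geq C^{-1}K_kr_k^{1/8}$. Hence $r_k\to0$ and $c/e(r_k)\geq r_k^{-1/4}\to\infty$. Also $r_k^{1/2}/e(r_k)\leq C/K_k\to0$.

Therefore Lemma \ref{lem:linearize} applies, with $F=0$, to $U_k=u(r_k\,\cdot)/(r_k^{3/2}e(r_k))$ and $c_k=c/e(r_k)$. The limit satisfies $\|W\|_1=1$ and $\|W\|_R\leq2\max\{R^{15/8},R^2\}$. By Lemma \ref{lem:liouville}(b), $W$ is $3/2$-homogeneous. This contradicts the bound as $R\to0$.
\end{proof}

The square root in $\tilde\omega$ comes from the next lemma.

\begin{lem}\label{lem:profiles}
Let $m,\tilde m$ be profiles with parameters $(A_0,\xi,x_0)$ and $(\tilde A_0,\tilde\xi,\tilde x_0)$, and amplitudes $c\geq\tilde c$, $c>0$. Suppose $|x_0-\tilde x_0|\leq r$ and $|m-\tilde m|\leq\varepsilon r^{3/2}$ on $B_r'(x_0)$. Then
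\begin{gather*}
|\xi-\tilde\xi|+r^{-1}|\tilde\xi\cdot(\tilde x_0'-x_0')|\leq C\varepsilon|\xi|^{-1/2},\qquad c-\tilde c\leq C\varepsilon,\\
|\nabla m-\nabla\tilde m|\leq Cr^{1/2}\big((c\varepsilon)^{1/2}+c|A_0-\tilde A_0|^{1/2}\big)\quad\text{in }B_{3r}^+(x_0).
\end{gather*}
\end{lem}
\begin{proof}
Let $r=1$ and $x_0=0$, and write $m=\Ree\ell^{3/2}$, $\tilde m=\Ree\tilde\ell^{3/2}$. On $\{x_n=0\}$ the affine functions $\ell,\tilde\ell$ are real, $m=\ell_+^{3/2}$ and $\tilde m=\tilde\ell_+^{3/2}$.

The first bound is trivial unless $\varepsilon/c$ is small. In that case consider the ball $B'_{1/4}(\xi/(2|\xi|))$, on which $\ell\geq|\xi|/4$. There $\tilde\ell>0$ and $|\ell-\tilde\ell|\leq C\varepsilon|\xi|^{-1/2}$. This gives the first bound, and the second follows from it.

Consequently, in $B_3^+$,
\[
|\zeta-\tilde\zeta|+|\ell-\tilde\ell|\leq C\delta,\qquad\delta:=\min\{|\xi|,\ \varepsilon|\xi|^{-1/2}+|\xi||A_0-\tilde A_0|\}.
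\]
Since $\ell$ and $\tilde\ell$ take values in the closed upper half plane, $|\ell^{1/2}-\tilde\ell^{1/2}|\leq|\ell-\tilde\ell|^{1/2}$. As $\nabla m=\frac32\Ree(\ell^{1/2}\zeta)$, we obtain $|\nabla m-\nabla\tilde m|\leq C|\xi|\delta^{1/2}$.
\end{proof}

Let $P,\tilde P\in\Gamma\cap Q_{3/4}$ with $|P-\tilde P|\leq r$, and let $\rho,\tilde\rho\in[2r,4r]$, where $4r\leq r_0$. Compare both $m_{P,\rho}$ and $m_{\tilde P,\tilde\rho}$ with $u(\cdot,t_P)$. Lemma \ref{lem:profiles} then applies with $\varepsilon$ bounded by a constant times the sum of the two errors in \eqref{eq:exp}. The amplitudes differ by at most $C\varepsilon$, so $c\varepsilon\leq C\tilde\omega(r)^2/r+C\varepsilon^2\leq C\tilde\omega(r)^2/r$. Also $cr^{1/2}|A(P)-A(\tilde P)|^{1/2}\leq C\omega(r)r^{\gamma/2}\leq C\tilde\omega(r)$. Hence
\begin{equation}\label{eq:compare}
|\nabla m_{P,\rho}-\nabla m_{\tilde P,\tilde\rho}|\leq C\tilde\omega(r)\quad\text{in }B_{2r}^+(x_P).
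\end{equation}

\subsection{Proof of Theorem \ref{thm:time}}
Let $X=(x,t)$ and $Y=(x,s)$. We may assume that $r=|X-Y|$ is small. If $d:=\dist(X,\Gamma)$ exceeds a fixed small constant, the estimates in Steps 1 and 2 follow directly from Lemma \ref{lem:linear}. So let $d$ be small, and let $P\in\Gamma$ be a point nearest to $X$.

\emph{Step 1: Away from $\Gamma$.} Suppose $d>0$ and let $m:=m_{P,2d}$. We claim that $|\nabla u(X)-\nabla m(x)|\leq Cd^\beta$, and that for $r<d/16$,
\begin{equation}\label{eq:near}
|\nabla u(X)-\nabla u(Y)|\leq Cr^\beta,\qquad|u(X)-u(Y)|\leq Cr^{1+\beta}.
\end{equation}
Let $K$ be a large constant. If $c\leq Kd^{\beta-1/2}$, then $|u|\leq Cd^{1+\beta}$ in $Q_d^+(X)$ and $|\nabla m(x)|\leq Cd^\beta$. The claim then follows from Lemma \ref{lem:linear} applied to $u$.

Suppose $c>Kd^{\beta-1/2}$. By \eqref{eq:exp}, Lemma \ref{lem:basic} rescaled, and interpolation,
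\begin{equation}\label{eq:C1}
d^{-1}|u-m|+|\nabla u-\nabla m|+|\lambda_u-\lambda_m|\leq o(1)\,c\,d^{1/2}\quad\text{in }\overline{Q_{3d/2}^+(P)},
\end{equation}
where $o(1)\to0$ as $K\to\infty$ and the last term is evaluated on the boundary.

If $x_n<d/4$, then $u$ or $\lambda_u$ vanishes on $Q_d'(X)\supset B_{d/2}'(x',0)\times\{t\}$. On the boundary, $m=\ell_+^{3/2}$ and $\lambda_m\sim|\xi|\ell_-^{1/2}$. So for large $K$, \eqref{eq:C1} forces $\ell\leq-|\xi|d/8$ on $B_{d/8}'(x',0)$ in the first case, and $\ell\geq|\xi|d/8$ there in the second.

Thus, whatever the value of $x_n$, we have $|\ell|\geq C^{-1}|\xi|d$ in $B_{d/8}^+(x)$, and $m$ satisfies the same linear boundary condition as $u$ on $Q_{d/8}'(X)$. In particular $|\nabla m|+d|D^2m|\leq C$ in $B_{d/8}^+(x)$. The field $F=(A-A(P))\nabla m$ therefore satisfies $|F|\leq Cd^\beta$ and $[F]_\beta\leq C$. Lemma \ref{lem:linear} applied to $u-m$ gives the claim, since $m$ does not depend on $t$.

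\emph{Step 2: Near $\Gamma$.} By \eqref{eq:near} we may assume that $X$ and $Y$ both lie within distance $16r$ of $\Gamma$. Then \eqref{eq:exp} gives $|u(X)-u(Y)|\leq Cr^{1+\beta}$.

Combine Step 1 with \eqref{eq:compare}, summed over the dyadic scales between $2d$ and $\rho:=66r$. This gives
\[
|\nabla u(X)-\nabla m_{P,\rho}(x)|\leq C\tilde\omega(r),
\]
which is trivial if $d=0$. The same holds for $Y$ and its nearest point $\tilde P\in\Gamma$. Since $|P-\tilde P|\leq33r$, one more application of \eqref{eq:compare} yields $|\nabla u(X)-\nabla u(Y)|\leq C\tilde\omega(r)$.

\emph{Step 3: The estimate for $u$ when $p=\infty$.} Let $\psi$ solve $\p_t\psi-\di(A\nabla\psi)=f$ in $Q_1^+$, with $\lambda_\psi=0$ on $Q_1'$ and $\psi=0$ on the rest of the parabolic boundary. We first estimate $\psi$ as in \cite{Wa}.

Fix $X_0\in Q_{7/8}^+$ and let $r_k=2^{-k-4}$. Let $v_k$ solve the homogeneous conormal problem in $Q_{r_k}^+(X_0)$ with the boundary values of $\psi$. The maximum principle gives $|\psi-v_k|\leq Cr_k^2$. Since $A$ is Lipschitz, solutions $v$ of the homogeneous problem satisfy $\sup_{Q_{\rho/2}^+}|\p_tv|\leq C\rho^{-2}\sup_{Q_\rho^+}|v|$. This follows from the $L^2$ bound for $\p_tv$, Lemma \ref{lem:linear}, and Lemma \ref{lem:sup} applied to $v^{(\ell)}$.

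Using this for the differences $v_{k+1}-v_k$, we get $|\p_tv_k|\leq C(k+1)$ in $Q_{r_k/2}^+(X_0)$. Taking $r_k^2\sim\ell$ for small $\ell>0$ gives
\[
|\psi^{(\ell)}|\leq M:=C\ell(1+|\ln\ell|)\quad\text{in }Q_{7/8}^+.
\]
Now $w:=(u-\psi)^{(\ell)}$ solves \eqref{eq:w}, with time-shifted coefficients, $f=0$, $F=A^{(\ell)}\nabla(u-\psi)=O(\ell)$ and $\sigma=\lambda_u^{(\ell)}$. Where $|w|>M$, the functions $w$ and $u^{(\ell)}$ have the same sign. Since $\lambda_u^{(\ell)}u^{(\ell)}\leq0$, we have $\sigma w\leq0$ there. Lemma \ref{lem:sup} and the $L^2$ bound for $\p_tu$ give $|w|\leq CM$ in $Q_{1/2}^+$. Hence $|u^{(\ell)}|\leq CM$. \qed

\section{The regular free boundary}\label{sec:fb}
\begin{proof}[Proof of Theorem \ref{thm:fb}]
By Proposition \ref{prop:exp}, a point $P\in\Gamma$ is regular exactly when the amplitude $c_P$ of $m_P$ is positive. Let $0\in\mathcal R_u$, and rotate so that $\xi_0$ points in the direction $e_{n-1}$. Lemma \ref{lem:profiles} gives $|c_P-c_0|\leq C|P|^{\beta-1/2}$. So $c_P\geq c_0/2$ for all $P\in\Gamma$ near $0$, which proves openness.

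At such points the last bound in \eqref{eq:exp} reads $\varepsilon\leq Cr^{\gamma-1/2}$, where constants now depend on $c_0$. For two such points with $r=|P-\tilde P|$, Lemma \ref{lem:profiles} gives
\begin{equation}\label{eq:jets}
|\xi_P-\xi_{\tilde P}|\leq Cr^{\gamma-1/2},\qquad|\xi_P\cdot(x'_{\tilde P}-x'_P)|\leq Cr^{\gamma+1/2}.
\end{equation}
Since $\gamma+\frac12>1$ and $\xi_P$ is close to $\xi_0$, the distance $r$ is comparable to the distance between the projections of $P$ and $\tilde P$ to the $(x'',t)$ variables. In particular, near $0$ each line parallel to $e_{n-1}$ meets $\Gamma$ at most once.

Let $\delta$ be small and $|x''|,|t|^{1/2}<\delta$. By \eqref{eq:C1} at the origin, with $d=2\delta$, we have $u>0$ at $(x'',\delta,0,t)$ and $\lambda_u>0$ at $(x'',-\delta,0,t)$. By connectedness, the segment between these points meets $\Gamma$. It does so at exactly one point $x_{n-1}=g(x'',t)$, with $u>0$ above it and $u=0$ below it.

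Write $\xi_P=(\xi_P'',\xi_{P,n-1})$. By \eqref{eq:jets}, $\nabla_{x''}g=-\xi_P''/\xi_{P,n-1}$ belongs to $H^{\gamma-1/2,\gamma/2-1/4}$, and $|g(x'',t)-g(x'',s)|\leq C|t-s|^{\gamma/2+1/4}$.
\end{proof}

\section{Sharpness}\label{sec:sharp}
\subsection{Proof of Theorem \ref{thm:counter}}
It suffices to treat $n=2$, since we can add dummy variables. Subscripts on $h$ denote derivatives.

\emph{Step 1: Choice of a frequency.} Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\R^2_+,G(y,-1)\,dy)$, with norm $\|\cdot\|$. Let $L:=\Delta-\frac y2\cdot\nabla+\frac34$, with Dirichlet condition on the negative half axis and Neumann condition on the positive one. This operator is self-adjoint. In polar coordinates $(\rho,\phi)$, a basis of eigenfunctions is given by $\rho^{l+1/2}\cos((l+\frac12)\phi)$ times Laguerre polynomials of degree $k$ in $\rho^2/4$. The eigenvalues are $\frac12-\frac l2-k$, for $l,k\geq0$. Thus the kernel of $L$ is spanned by $h$, and all other eigenvalues have modulus at least $1/2$. Put
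\[
\Psi:=e^{|y|^2/4}\p_1^2(he^{-|y|^2/4})=h_{11}+\Psi_1,\qquad\Psi_1:=-y_1h_1+\Big(\frac{y_1^2}4-\frac12\Big)h.
\]
By \eqref{eq:orth}, $\langle h,\Psi\rangle=\langle h_{11},h\rangle=0$. For $\mu>0$ let
\[
k(\mu):=\Ree\langle(\ii\mu-L)^{-1}h_{11},\Psi\rangle=\langle-L(\mu^2+L^2)^{-1}h_{11},\,h_{11}+\Psi_1\rangle.
\]
The function $\Psi_1$ lies in the domain of $L$. Its contribution to $\mu^2k(\mu)$ is therefore at most $\|h_{11}\|\|L\Psi_1\|$ in modulus.

The function $h_{11}=\frac34\Ree z^{-1/2}$ is square integrable, but its gradient is not. So it lies outside the form domain of $L$. By the spectral theorem and monotone convergence, its contribution to $\mu^2k(\mu)$ tends to $+\infty$ as $\mu\to\infty$. We fix $\mu$ with $k(\mu)>0$.

\emph{Step 2: The solution.} For $s\geq0$ let $\theta(s):=\int_s^{s+1}\varrho(e^{-s'/2})\,ds'$. Then $\theta$ is nonincreasing, $\theta'/\theta\to0$ and $\int_0^\infty\theta^2=\infty$. For small $\delta>0$ define $A(t):=\operatorname{diag}(a(t),1)$, where
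\[
a(t):=1+\delta\theta(s)\cos(\mu s),\qquad s=-\ln|t|,\quad0<|t|\leq1.
\]
Set $a(0)=1$ and $a(t)=a(1)$ for $|t|\geq1$. With $\varrho_j:=\varrho(2^{-j})$, our hypothesis gives $\varrho_i\leq C2^{|i-j|/8}\varrho_j$. Also $|a-1|+|ta'|\leq C\delta\varrho(|t|^{1/2})$. Hence (iii) holds when $\delta$ is small.

Let $u$ be the solution in $Q_2^+$ with $f=0$ and boundary values $h$. Theorem \ref{thm:opt} with $p<2(n+2)$ allows us to take $\alpha=3/8$. As $\delta\to0$, $u\to h$ in $L^2$ by the energy estimate, and hence locally uniformly together with the gradient. By connectedness, $\Gamma$ contains a point $(x_1,0,0)$ with $x_1\to0$. We translate this point to the origin. Then $N_0\sim1$, and $\eta:=\delta+E_0\to0$ as $\delta\to0$.

Let $\bar N_j:=\sup_i2^{-|i-j|/8}N_i$, which is finite. Take $\tau=3/8$ in Proposition \ref{prop:approx}. Since $\epsilon_i\leq C\delta\varrho_i$ and $\varrho_j\bar N_j\geq C^{-1}2^{-j/4}$, we obtain $\varphi_j\leq C\eta\varrho_j\bar N_j$. Summing \eqref{eq:step} gives $N_i\leq N_j+C\eta2^{|i-j|/8}\bar N_j$. For small $\delta$ this implies $\bar N_j\leq2N_j$, so
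\begin{equation}\label{eq:flat}
\varphi_j\leq C\eta\varrho_jN_j,\qquad N_j\geq C^{-1}2^{-j/8}.
\end{equation}
By \eqref{eq:step}, all the $m_j$ are then positive multiples of $h$, with $\|m_j\|_1\sim N_j$. We now fix $\delta$.

\emph{Step 3: The first order correction.} Let $s_k:=2\pi k/\mu$, $r_k:=e^{-s_k/2}$ and $\theta_k:=\delta\theta(s_k)$. Write $m_j=c_kh$ for the index $j$ with $2^{-j-1}<r_k\leq2^{-j}$. Put
\[
U_k(X):=\frac{u(r_kX)}{r_k^{3/2}c_k\theta_k},\qquad W_k:=U_k-\frac h{\theta_k}.
\]
By \eqref{eq:approx} and \eqref{eq:flat},
\begin{equation}\label{eq:Wgrowth}
\cE_R(W_k)\leq CR^{3/2}\max\{R,1/R\}^{3/8}\qquad\text{for }R\leq1/(2r_k).
\end{equation}
Lemma \ref{lem:linearize} applies, with $1/\theta_k$ as the large factor and $F=\cos(\mu\ln|t|)h_1e_1$. Let $W$ be any subsequential limit. For $t<0$ write $W=|t|^{3/4}w(y,s)$, with $y=x/\sqrt{|t|}$ and $s=-\ln|t|$. Then
\[
\p_sw=Lw+\cos(\mu s)h_{11},\qquad\|w(s)\|\leq Ce^{3|s|/16}\quad\text{for all }s\in\R.
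\]
Expand $w$ in eigenfunctions. The growth bound excludes every solution of the homogeneous equation except the multiples of $h$. Thus
\[
w=\text{const}\cdot h+\Ree\big(e^{\ii\mu s}(\ii\mu-L)^{-1}h_{11}\big),
\]
and for every such limit,
\begin{equation}\label{eq:gain}
\int_0^{2\pi/\mu}\cos(\mu s)\langle w,\Psi\rangle\,ds=\frac\pi\mu k(\mu)>0.
\end{equation}

\emph{Step 4: Growth of the amplitude.} The function $\Phi:=|t|^{-3/2}hG$ satisfies $\p_t\Phi+\Delta\Phi=0$ in the half plane. With $\chi$ and $\mathsf e$ as in Section \ref{sec:opt}, let $J(t):=\int\chi u\Phi\,dx$. Green's formula gives
\[
J'=(a-1)\int\chi u\,\p_1^2\Phi\,dx+|t|^{-3/2}\int_{\{x_2=0\}}\chi(\lambda_uh-\lambda_hu)G\,dx_1+\mathsf e.
\]
Integrate over $(-r_k^2,-r_{k+1}^2)$, and treat the terms in turn.
\begin{itemize}
\item In the first term we may replace $u$ by $u-c_kh$, up to an error $\mathsf e$, since $\langle h,\Psi\rangle=0$. By \eqref{eq:gain}, this term contributes $c_k\theta_k^2(\frac\pi\mu k(\mu)+o(1))$.
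\item The term with $\lambda_uh$ is nonnegative.
\item After rescaling, the term with $\lambda_hu$ is $c_k\theta_k^2$ times a Gaussian integral of $\theta_k^{-1}\lambda_hU_k$. This integral tends to zero by Lemma \ref{lem:linearize}.
\item The errors $\mathsf e$ are $o(c_k\theta_k^2)$, since $c_k\theta_k^2\geq C^{-1}r_k$ by \eqref{eq:flat}.
\end{itemize}
In both passages to the limit, \eqref{eq:Wgrowth} controls the Gaussian tails. It also shows that $J(-r_k^2)=c_k(\|h\|^2+o(1))$. Hence, for some $c_*>0$ and all large $k$,
\[
J(-r_{k+1}^2)\geq(1+c_*\theta_k^2)\,J(-r_k^2)>0.
\]
Since $\sum\theta_k^2=\infty$, we conclude that $c_k\to\infty$. By \eqref{eq:Wgrowth}, $\sup_{B_{r_k}^+}|u(\cdot,0)|\geq\frac12c_kr_k^{3/2}$ for large $k$. As $r_{k+1}/r_k$ is constant, the theorem follows. \qed

\subsection{Optimality of the exponents}
\begin{prop}\label{prop:sharp}
Let $A=I$ and $p>n+2$. Consider the gradient estimate of Theorem \ref{thm:opt} with $t=s$, or any one of the estimates of Theorem \ref{thm:time}. For every small $r$ there is a solution with $\cN\leq C$ for which that estimate is reversed, up to a constant, at two points at distance $r$. If $p>2(n+2)$, the exponent in Theorem \ref{thm:fb} cannot be increased.
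\end{prop}
\begin{proof}
Let $\rho:=(|x|^4+t^2)^{1/4}$ and $\ell:=|\ln r|$. Let $\kappa_r:=\kappa(|\ln\rho|/\ell)$, where $\kappa$ is smooth, vanishes on $[0,1/3]$ and equals $1$ on $[2/3,\infty)$. Then $\kappa_r$ is even in $x_n$ and equals $1$ in $Q_{2r}$. Moreover, $\rho|\nabla\kappa_r|+\rho^2|(\p_t-\Delta)\kappa_r|\leq C/\ell$, and the left-hand side is supported in $\{r^{2/3}\leq\rho\leq r^{1/3}\}$.

\emph{Interior examples.} For a suitable bump function $\psi$, translate $r^{1+\gamma}\psi(r^{-1}X)$ to the point $(e_n/4,0)$. This solution has bounded $\cN$. It settles both gradient estimates for $p<2(n+2)$, and the estimate for $u$ for all $p<\infty$. For $p=\infty$ use the translate of $\ell\kappa_r(t+|x|^2/(2n))$.

\emph{A moving free boundary.} Let $\psi(x'',t)$ be smooth and supported in $\{|x''|<\frac12,\ |t|<\frac14\}$, with $\psi(0,0)=1$. For small $\epsilon$, let $d(x',t)$ be the signed distance in $\R^{n-1}$ to $\{x_{n-1}=-\epsilon\psi(x'',t)\}$, positive above the graph. Then $d-x_{n-1}=O(\epsilon)$ in $C^2$ on bounded sets. The function $V:=\Ree(d+\ii x_n)^{3/2}$ satisfies the Signorini conditions. Since $|\nabla d|=1$,
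\[
(\p_t-\Delta)V=\tfrac32(\p_td-\Delta d)\Ree(d+\ii x_n)^{1/2}=O(\epsilon).
\]
Put $U_\epsilon:=h+\chi_1(V-h)$, where $\chi_1(x)$ is a radial cut-off equal to $1$ in $B_1$ and supported in $B_2$.

At each point of $B_2\setminus B_1$, either $|x''|\geq3/4$ or $|z|\geq1/2$. In the first case $V=h$. In the second, $V-h=O(\epsilon)$ in $C^2$, and $d$ has the sign of $x_{n-1}$ on the boundary. So $U_\epsilon$ solves the Signorini problem with right-hand side $O(\epsilon)$, and it equals $h$ outside $Q_2$ and for $|t|\geq1/4$. Its free boundary is $x_{n-1}=-\epsilon\psi$, and $|\nabla U_\epsilon(0,0)-\nabla U_\epsilon(0,1)|\geq\epsilon^{1/2}$.

\emph{The case $p>2(n+2)$.} The function $h$ shows that $\omega$ is optimal. Take $u=r^{3/2}U_\epsilon(r^{-1}X)$ with $\epsilon=r^{\gamma-1/2}$. Then $\|f\|_{L^p}\leq C\epsilon r^{1/2-\gamma}=C$, and
\[
|\nabla u(0,0)-\nabla u(0,r^2)|\geq(\epsilon r)^{1/2}=\tilde\omega(r).
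\]
The free boundary moves by $r^{\gamma+1/2}$ in time $r^2$. Now add to $h$ infinitely many such perturbations, in disjoint time intervals, with $r_k=4^{-k}$ and $\epsilon_k=r_k^{\gamma-1/2}/k$ for large $k$. The resulting solution has $f\in L^p$. Its graph function $g$ is not H\"older in $t$ with any exponent larger than $\frac\gamma2+\frac14$.

\emph{The case $p=2(n+2)$.} Take $\epsilon=\ell^{-1+1/p}$ and $u=(1+\kappa_r/\epsilon)\,r^{3/2}U_\epsilon(r^{-1}X)$. The right-hand side is $O(r^{-1/2})$ in $Q_{2r}$ and $O(\ell^{-1/p}\rho^{-1/2})$ on $\{r^{2/3}\leq\rho\leq r^{1/3}\}$, and it vanishes elsewhere. So it is bounded in $L^p$.

In $B_r^+$ we have $u(\cdot,r^2)=(1+1/\epsilon)h$, so $\nabla u(\cdot,r^2)$ varies by at least $r^{1/2}/\epsilon\sim\omega(r)$ over a distance $r$. Finally, $|\nabla u(0,0)-\nabla u(0,r^2)|\geq(r/\epsilon)^{1/2}\sim\tilde\omega(r)$.
\end{proof}

\appendix
\section{Proofs of the auxiliary estimates}
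We first record a simple fact. Test $\p_tw-\di(A\nabla w)=f$ with a spatial bump function of radius $r$, supported in the open half space within distance $Cr$ of $x$. The field $A(x,t)\nabla w(X_0)$, with $x$ and $X_0$ fixed, is divergence free and may be subtracted. Using (ii), we obtain for $\beta\leq\gamma$, locally,
\begin{equation}\label{eq:timeH}
|w(x,t+r^2)-w(x,t)|\leq Cr^{1+\beta}\big(\|\nabla w\|_{H^{\beta,\beta/2}}+\|f\|_{L^p}\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:sup}]
Test \eqref{eq:w} with $\eta^2(\pm w-k)_+$, where $k\geq M$ and $\eta$ is a cut-off. The boundary term has the favorable sign. So De Giorgi's iteration \cite[Chapter III]{LSU} gives the bound on $\sup|w|$. Testing with $\eta^2w$ gives the other two terms.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
For H\"older $A$ this is the Schauder estimate for divergence form equations \cite[Chapters IV and VI]{Li96}. Suppose $F=0$, and normalize at a boundary point. Let $v$ solve $\p_tv=\di(\bar A(t)\nabla v)$ in $Q_r^+$, with the same homogeneous condition on $Q_r'$ and $v=w$ on the rest of the parabolic boundary. By \eqref{eq:Abar} and the energy estimate,
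\[
\|\nabla w-\nabla v\|_r\leq Cr^\gamma(\|\nabla w\|_r+\|f\|_{L^p}).
\]
Since $\bar A$ is block diagonal, the even or odd reflection of $v$ solves the same equation in $Q_r$. So do all its spatial derivatives. Hence, for $\rho\leq r$,
\[
\min_e\|\nabla v-e\|_\rho\leq C\frac\rho r\min_e\|\nabla v-e\|_r.
\]
Here $e$ ranges over tangential vectors in the conormal case, and over normal vectors in the Dirichlet case. At interior points $x_0$ the same estimates hold with $A(x_0,t)$ in place of $\bar A(t)$ and with arbitrary $e$. Campanato's iteration now bounds $\nabla w$ in $H^{\beta,\beta/2}$, and \eqref{eq:timeH} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:liouville}]
(a) Apply Lemma \ref{lem:sup} to $U^{(\ell)}$, and use the rescaled $L^2$ bound for $\p_tU$. This gives $\sup_{Q_R^+}|U^{(\ell)}|\leq C\ell R^{\mu-2}\to0$ as $R\to\infty$. So $U$ is stationary. The elliptic $C^{1,1/2}$ estimate \cite{AC} gives $[\nabla U]_{C^{1/2}(B_R^+)}\leq CR^{\mu-3/2}$, which proves the first assertion.

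For the second assertion, let $U\neq0$. We use three facts from \cite{ACS} and \cite[Chapter 9]{PSU}:
\begin{itemize}
\item Almgren's frequency is nondecreasing, and it is constant only for homogeneous solutions.
\item Its limit at infinity, if finite, is the degree of a nonzero homogeneous solution, obtained by blow-down.
\item Homogeneous solutions of degree in $(1,2)$ belong to $\cP$.
\end{itemize}
The frequency of $U$ is at least $3/2$ at the origin, by \cite{AC}, and at most $\mu<2$ at infinity. It therefore equals $3/2$ throughout, and $U\in\cP$.

(b) Differences in $x''$ and $t$ solve the same problem. Energy estimates and local boundedness give
\[
\sup_{Q_R^+}|\p_t^j\p_{x''}^aW|\leq CR^{2-2j-|a|}\quad\text{for }R\geq1.
\]
So the derivatives with $2j+|a|\geq3$ vanish. Those with $2j+|a|=2$ are bounded and depend only on $z$. After even reflection they are bounded harmonic functions in the slit plane that vanish on the slit, so they are zero.

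Thus $W=W_0(z)+\sum_{j\leq n-2}x_jW_j(z)$. Each $W_j$ is a series in the functions $\Ree z^{k+1/2}$, $k\geq0$. The growth at infinity leaves only $k\leq1$ for $W_0$, and only $k=0$ for the others. The bound as $R\to0$ removes $\Ree z^{1/2}$ from $W_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
We follow the method of \cite{Si}. By Lemma \ref{lem:sup}, \eqref{eq:timeH}, interpolation and the usual covering and absorption argument, it suffices to prove the following. For every $\delta>0$ and every solution in a cylinder $Q_1^+(X_0)$,
\[
[\nabla u]_{\alpha;Q_{1/2}^+(X_0)}\leq\delta[\nabla u]_{\alpha;Q_1^+(X_0)}+C(\delta)\big(\|\nabla u\|_{L^\infty}+\|f\|_{L^p}\big).
\]
If this fails, there are solutions $u_k$ with $[\nabla u_k]_\alpha=1$ and $\|\nabla u_k\|_{L^\infty}+\|f_k\|_{L^p}\to0$. There are also points $X_k,Y_k$ in the smaller cylinder with $|\nabla u_k(X_k)-\nabla u_k(Y_k)|\geq\delta r_k^\alpha$, where $r_k=|X_k-Y_k|\to0$.

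Pass to a subsequence. If $X_k$ stays within $O(r_k)$ of the boundary, let $\hat X_k$ be its projection to the boundary. Otherwise let $\hat X_k=X_k$. Put
\[
U_k:=r_k^{-1-\alpha}u_k(\hat X_k+r_k\,\cdot),\qquad p_k:=\nabla U_k(0),\qquad W_k:=U_k-U_k(0)-p_k\cdot x.
\]
Then $[\nabla W_k]_\alpha\leq1$, and $|W_k|\leq C|X|^{1+\alpha}$ by \eqref{eq:timeH}. So $W_k\to W$ locally uniformly together with the gradients, and $\nabla W$ is not constant.

The rescaled coefficients $A_k$ converge to a constant matrix. The function $W_k$ solves \eqref{eq:w} with $F=(A_k(x,t)-A_k(0,t))p_k=O(r_k^{\gamma-\alpha})$ locally, and with a right-hand side tending to zero. Hence $W$ solves the homogeneous constant coefficient equation. If the limit domain is the whole space, this contradicts the classical Liouville theorem.

Otherwise, let $l_k:=\lambda_{U_k}/a_k^{nn}=-\p_nU_k-b_k\cdot\nabla'U_k\geq0$. By (iv), locally on the boundary,
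\[
l_k=l_k(0)-\p_nW_k-b_k\cdot\nabla'W_k+o(1).
\]
Since $U_k\geq0$ there, $|p_k'|\leq U_k(0)/R+CR^\alpha$ for each fixed $R$ and large $k$. There are three cases.
\begin{itemize}
\item If $U_k(0)$ and $l_k(0)$ are bounded, so is $p_k$. Then $U_k$ converges to an entire Signorini solution with growth of order $1+\alpha<3/2$. By Lemma \ref{lem:liouville}(a), $\nabla W$ is constant.
\item If $U_k(0)\to\infty$, then $U_k>0$ and $l_k=0$ on any compact part of the boundary, for large $k$. So $W$ satisfies the homogeneous conormal condition.
\item If $l_k(0)\to\infty$, then $l_k>0$ and $U_k=W_k=0$ on any compact part of the boundary, for large $k$. So $W$ satisfies the homogeneous Dirichlet condition.
\end{itemize}
In the last two cases, normalization, reflection and the classical Liouville theorem show that $\nabla W$ is constant. Each case is therefore contradictory.
\end{proof}

\end{document}
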